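# Approximating Degree-Bounded $k$-Connected Subgraphs within Factor $1+\varepsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a $k$-vertex-connected spanning subgraph in which each vertex $v$ has degree at most $b(v)$, where $k$ is part of the input. Fukunaga, Nutov, and Ravi showed that degrees $2b(v)+O(k^{3/2})$ can be achieved in polynomial time. We show that the factor $2$ can be replaced by any constant greater than $1$ while the additive term stays polynomial in $k$ and $\log n$. More precisely, we give a deterministic polynomial-time algorithm with degrees $(1+\varepsilon)b(v)+(2k/\varepsilon)^{O(1/\varepsilon)}\log n$, for both graphs and digraphs. The exponent has the right order: for some constant $c>0$ and all small $\varepsilon$, it is NP-hard to achieve degrees $(1+\varepsilon)b(v)+k^{c/\varepsilon}\log n$.

## 1 Introduction

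In a *degree-bounded network design problem*, we look for a subgraph that meets a connectivity requirement and overloads no vertex. The requirement models tolerance to failures, and the degree of a vertex models its load. These problems include the Hamiltonian cycle problem, so an efficient algorithm must be allowed to exceed the degree bounds. The question is by how much.

Our requirement is vertex connectivity. A graph or digraph is *$k$-connected* if it has more than $k$ vertices and stays (strongly) connected after any $k-1$ or fewer vertices are deleted.

> **Degree-Bounded $k$-Connected Subgraph**
>
> **Input:** A graph $G$ on $n$ vertices, an integer $k\ge1$, and an integer bound $b(v)$ for each vertex $v$.
>
> **Task:** Find a $k$-connected spanning subgraph in which each $v$ has degree at most $b(v)$.

In the directed version, each vertex has an in-degree bound and an out-degree bound. We write $\Delta^*$ for the smallest maximum degree of a $k$-connected spanning subgraph of $G$.

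For edge connectivity, no multiplicative loss is needed. Fürer and Raghavachari [12] obtained $\Delta^*+1$ for spanning trees. Lau and Singh [16] obtained $b(v)+O(k)$ for undirected requirements of value at most $k$, and Bansal, Khandekar, and Nagarajan [2] obtained $b(v)+O(1)$ for rooted edge connectivity in digraphs.

For vertex connectivity, Feder, Motwani, and Zhu [7] gave a factor $O(k\log n)$ in time $n^{O(k)}$. Khandekar, Kortsarz, and Nutov [13] gave a constant factor for $k=2$, and Nutov [18] gave a factor $O(2^k)$ in general. Fukunaga, Nutov, and Ravi [11] reached degrees $2b(v)+O(k^{3/2})$. Ene and Vakilian [6] obtained $34b(v)+17$ when $n=\Omega(k^3)$. The last four papers also approximate an edge cost, which we do not consider.

The usual route to these results is the following rooted problem.

> **Degree-Bounded $k$-Outconnected Subgraph**
>
> **Input:** A digraph $D=(V,A)$ on $n$ vertices, a root $s$, an integer $k\ge 1$, and an integer bound $b(v)$ for each $v\in V$.
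>
> **Task:** Find an arc set that contains $k$ internally disjoint $s$-$v$ paths for every $v\ne s$, and in which each $v$ has out-degree at most $b(v)$.

Here the guarantees are $2b(v)+O(k)$ [11] and $6b(v)+3$ [6]. For both problems, these works leave open whether the factor $2$ can be lowered while the additive term stays polynomial in $k$ and $\log n$.

### Our Results

We answer this question and determine the order of the degree of the polynomial.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given $\varepsilon\in(0,1]$ and an instance of Degree-Bounded $k$-Connected Subgraph, either correctly reports that there is no solution, or finds a $k$-connected spanning subgraph in which each $v$ has degree at most*
$$(1+\varepsilon)\,b(v)+(2k/\varepsilon)^{O(1/\varepsilon)}\log n. \tag{1}$$
*The same holds for the in-degrees and out-degrees in the directed version.*

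The exponent of the running time depends on neither $k$ nor $\varepsilon$. Theorem 1 is derived from its rooted counterpart.

**Theorem 2.** *The guarantee (1) can be achieved in the same sense for the out-degrees in Degree-Bounded $k$-Outconnected Subgraph.*

The algorithm is a local search with an exponential potential, a framework used for degree bounds by Klein, Krishnan, Raghavachari, and Ravi [15]. The main work is an exchange theorem (Theorem 6). It says that a solution of too large weight has an improvement that changes every degree only slightly. To prove it, we associate with each arc the set of vertices whose connectivity depends on that arc. These sets have a chordal intersection graph, which lets us split the passage to an optimal solution into small pieces. Splitting an exchange graph is familiar from geometric local search [3, 17], where planarity plays this role.

Our second result shows that the exponent in (1) cannot be made $o(1/\varepsilon)$.

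**Theorem 3.** *There are constants $c,\varepsilon_0>0$ such that the following holds for every $\varepsilon\in(0,\varepsilon_0)$, unless $\mathrm P=\mathrm{NP}$. No polynomial-time algorithm finds, given $k$ and a $k$-connected graph, a $k$-connected spanning subgraph of maximum degree at most*
$$(1+\varepsilon)\Delta^*+k^{c/\varepsilon}\log n.$$
*Without the factor $\log n$, this also holds for each fixed $k$ that is large enough in terms of $\varepsilon$.*

The reduction is from a gap version of 3-SAT. It uses separators of size $k-1$ to express vertex cover constraints on trees of depth $\Theta(1/\varepsilon)$ and arity $\Theta(\varepsilon k)$.

### Organization

Section 2 collects the basic tools. Section 3 derives Theorems 1 and 2 from the exchange theorem, and Section 4 proves Theorem 3. The exchange theorem is proved in Section 5. Section 6 lists the remaining questions.

## 2 Preliminaries

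All graphs and digraphs are simple. Fix a digraph $D=(V,A)$ with root $s$. A *fan* of $v\neq s$ is a union of $k$ internally disjoint $s$-$v$ paths. In a fan, $s$ is the tail of $k$ arcs, and any other vertex is the tail of at most one. A set $F\subseteq A$ is *feasible* if it contains a fan of every $v\ne s$. This notion ignores the degree bounds. We write $d_F^+(v)$ for the out-degree of $v$ in $F$.

A *biset* is a pair $\hat X=(X,X^+)$ with $\emptyset\ne X\subseteq X^+\subseteq V\setminus\{s\}$. Its *boundary* is $\Gamma(\hat X)=X^+\setminus X$. An arc *covers* $\hat X$ if its head is in $X$ and its tail is outside $X^+$. Let $\delta_F(\hat X)$ be the set of arcs of $F$ that cover $\hat X$, and put
$$\varphi_F(\hat X)=|\Gamma(\hat X)|+|\delta_F(\hat X)|.$$
By Menger's theorem, $F$ contains a fan of $v$ if and only if $\varphi_F(\hat X)\ge k$ whenever $v\in X$.

**Theorem 4** (Frank and Tardos [10]; Frank [9])**.** *The convex hull of the incidence vectors of feasible sets is*
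$$\mathcal P=\{x\in[0,1]^A : x(\delta_A(\hat X))\ge k-|\Gamma(\hat X)| \text{ for every biset } \hat X\}.$$
*For nonnegative arc costs, a cheapest feasible set can be found in polynomial time.*

Let $F$ be an inclusion-minimal feasible set. Call $\hat X$ *tight* if $\varphi_F(\hat X)=k$. When $X\cap Y\ne\emptyset$, the *meet* of $\hat X$ and $\hat Y$ is $(X\cap Y,X^+\cap Y^+)$, and their *join* is $(X\cup Y,X^+\cup Y^+)$. Passing from the two bisets to their meet and join preserves the sum of the boundary sizes, and no arc covers more of the new bisets than of the old ones. Hence, if $\hat X$ and $\hat Y$ are tight, then so are their meet and join, and each arc of $F$ covers equally many bisets in the two pairs.

By minimality, each $f\in F$ covers some tight biset. All such bisets have the head of $f$ in their first set, so they are closed under joins. Let $\hat X_f=(X_f,X_f^+)$ be the largest one. It can be found by a minimum cut computation in $F\setminus\{f\}$. We call $X_f$ the *dependent set* of $f$. We order $F$ linearly so that $|X_f|+|X_f^+|$ is nondecreasing, and denote this order by $\preceq$.

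**Lemma 5.** *A minimal feasible set $F$ has the following properties.*

*(a) If $v\in X_f$, then every fan of $v$ in $F$ contains $f$.*

*(b) If $g\preceq f$ and $X_g\cap X_f\ne\emptyset$, then the head of $g$ is in $X_f$.*

*(c) Suppose that the dependent sets of the arcs in $K\subseteq F$ have a common vertex, and let $f$ be the last arc of $K$. Then at most $k$ arcs of $K$ have their tails outside $X_f$, and the other arcs of $K$ have distinct tails.*

*Proof.* Part (a) follows from $\varphi_{F\setminus\{f\}}(\hat X_f)=k-1$.

For (b), note that $g$ covers the meet or the join of $\hat X_g$ and $\hat X_f$. In the first case, its head is in $X_f$. In the second case, the join equals $\hat X_g$ by maximality. Since $g\preceq f$, this gives $\hat X_f=\hat X_g$, and again the head is in $X_f$.

For (c), the set $K$ lies in one fan by (a), so its tails other than $s$ are distinct. All its heads lie in $X_f$ by (b). An arc of $K$ whose tail is outside $X_f$ therefore covers $\hat X_f$ or has its tail in $\Gamma(\hat X_f)$. There are at most $\varphi_F(\hat X_f)=k$ such arcs. ∎

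By (a), all arcs of $F$ that enter $v$ belong to one fan of $v$. Thus all in-degrees in $F$ are at most $k$.

## 3 Approximation Algorithm (Proofs of Theorems 1 and 2)

### 3.1 Local Search for the Rooted Problem

Given vertex weights $w$, we define the weight $w(e)$ of an arc to be the weight of its tail. Weights of sets are sums, so $w(F)=\sum_v w(v)d^+_F(v)$. For an integer $p\ge 8$, put
$$L=2kp,\qquad \sigma=(4k^6p^2)^p,\qquad \tau=k\sigma,\qquad \beta=1+2(kL^2+1)\lceil 2\log_2(Ln)\rceil .$$
The following exchange theorem is proved in Section 5.

**Theorem 6.** *Let $w$ be positive rational vertex weights, let $F$ be a minimal feasible set, and let $O$ be a feasible set. Suppose that*
$$w(F)>(1+11/p)\,w(O)+(\beta+2)\,w(V). \tag{2}$$
*Then, in time polynomial in $p$ and the input size, we can find a feasible set $F'$ such that*

*(i) each vertex is the tail of at most $\tau$ arcs of $F'\setminus F$ and at most $\tau$ arcs of $F\setminus F'$, and*

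*(ii) $w(F\setminus F')-(1+1/p)\,w(F'\setminus F)\ge w(V)/n^2$.*

Set $p=\lceil 11/\varepsilon\rceil$. We may assume that $A$ is feasible and that $0\le b(v)\le n$ for all $v$. If $\tau\ge n$, then any minimal feasible set satisfies (1). So assume $\tau<n$, and let $\theta=1+1/(4p\tau)$. Then
$$\theta^{2\tau}\le 1+1/p\qquad\text{and}\qquad \ln\theta\ge 1/(8p\tau).$$
For the current set $F$, define
$$y(v)=d_F^+(v)-\lceil(1+\varepsilon)b(v)\rceil,\qquad w(v)=\theta^{y(v)},\qquad \Phi=w(V).$$

> **Algorithm 1.** Local search for Degree-Bounded $k$-Outconnected Subgraph
>
> 1. Let $F$ be a minimal feasible set.
> 2. Compute the weights $w$ of $F$, and a feasible set $O$ that minimizes $w(O)$.
> 3. If (2) fails, return $F$.
> 4. Find $F'$ by Theorem 6, replace $F$ by a minimal feasible subset of $F'$, and go to Step 2.

**Lemma 7.** *Algorithm 1 executes Step 4 at most $6n^3$ times, and it runs in polynomial time.*

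*Proof.* Suppose that $v$ gains $a$ out-arcs and loses $r$ out-arcs in passing from $F$ to $F'$. Since $0\le a,r\le\tau$,
$$\theta^{a-r}-1\le(\theta^a-1)-(1-\theta^{-r})\le (a\theta^{\tau}-r\theta^{-\tau})\ln\theta\le \big((1+1/p)a-r\big)\,\theta^{-\tau}\ln\theta .$$
Multiply by $w(v)$ and sum over $v$. By (ii) and $\theta^{-\tau}\ge1/2$, the potential $\Phi$ is multiplied by at most
$$1-\frac{\ln\theta}{2n^2}\le\theta^{-1/(2n^2)}.$$
Deleting further arcs only lowers $\Phi$. Since always $n\theta^{-2n}\le\Phi\le n\theta^n$, there are at most $6n^3$ iterations. As $p\le\tau<n$, all weights have polynomial bit length, and each iteration takes polynomial time by Theorems 4 and 6. ∎

**Lemma 8.** *If the instance has a solution, then the returned set satisfies $y(v)\le\beta+2+8p\tau\ln n$ for every $v$.*

*Proof.* Comparing $O$ with a solution gives $w(O)\le\sum_v w(v)b(v)$. Put $\pi(v)=w(v)/\Phi$. Since (2) fails and $11/p\le\varepsilon$, we have
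$$\sum_v\pi(v)y(v)\le\beta+2 .$$
On the other hand, $y(v)\ln\theta=\ln\Phi+\ln\pi(v)$, and the entropy of $\pi$ is at most $\ln n$. Hence
$$\sum_v\pi(v)y(v)\ge\frac{\ln\Phi-\ln n}{\ln\theta}\ge\max_v y(v)-8p\tau\ln n .$$
The two inequalities give the claim. ∎

The bound of Lemma 8 implies (1). If the returned set violates that bound, we report that there is no solution. This proves Theorem 2.

### 3.2 From the Rooted Problem to $k$-Connectivity

We use a standard reduction [14, 18]. We may assume that $G$ is $k$-connected. Suppose first that it is undirected, and choose a set $R$ of $k$ vertices. Replace each edge by two opposite arcs, add a root $s$ with an arc to each vertex of $R$, and put $b(s)=k$.

Any solution for $G$, together with the new arcs, gives a solution of the rooted instance. Indeed, by Menger's theorem it contains paths from the vertices of $R\setminus\{v\}$ to $v$ that meet only in $v$.

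Let $F$ be the output of Algorithm 1. Let $H$ consist of the edges of $G$ underlying $F$, together with $k$ internally disjoint paths of $G$ between each pair of vertices of $R$. After at most $k-1$ vertices are deleted, every remaining vertex is still connected to a remaining vertex of $R$, and the remaining vertices of $R$ are connected to each other. So $H$ is $k$-connected.

Since $F$ is minimal, it has in-degrees at most $k$. The added paths contribute at most $2k(k-1)$ edges at each vertex. Thus $v$ has degree at most $d^+_F(v)+2k^2$ in $H$.

For a digraph, apply Algorithm 1 to $G$ with the out-degree bounds, and to the reverse of $G$ with the in-degree bounds, using the same set $R$. Take both resulting subgraphs of $G$, and add paths for all ordered pairs in $R$. The same argument applies, again with an additional term of at most $2k^2$. This proves Theorem 1.

## 4 Hardness of Approximation (Proof of Theorem 3)

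A *3CNF-5 formula* has three literals on distinct variables in each clause, and each variable occurs in exactly five clauses.

**Theorem 9** (Feige [8])**.** *For some constant $\gamma\in(0,1)$, it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment leaves at least a $\gamma$ fraction of the clauses unsatisfied.*

Let $h\ge4$ be even and let $k\ge36h^2$. Put
$$q=\lfloor k/(3h)\rfloor,\qquad M=q^{h-1},\qquad d=6M,\qquad \eta=\gamma/(36h).$$
Then $q\ge k/(6h)\ge 6h$, and so $M\ge k$. We construct a graph with $\Delta^*\le d$ in the first case of Theorem 9, and with $\Delta^*>(1+\eta)d$ in the second. By taking $M$ disjoint copies of the formula, we may assume that the number $N$ of variables is divisible by $M$. There are $5N/3$ clauses.

**Links and hubs.** For each of the $2N$ literals, take an ordered rooted tree whose nodes we call *links*. A link of depth at most $h-2$ has $q$ children. Each of the $M$ links of depth $h-1$ has one child for each clause that contains the literal. A set of links is a *cover* if it meets every parent-child pair and contains at least one of the two roots of each variable.

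Each link $e$ receives a *hub* $z(e)$, and each hub receives a *quota*.

- The $3M$ links of depth $h$ that belong to a clause share one hub, with quota $2M$.
- All roots have the same *type*. For $1\le j\le h-1$, a link of depth $j$ that is an $i$th child has type $(j,i)$. A variable has $2$ links of the root type and $2q^{j-1}$ links of type $(j,i)$. For each type, partition the variables into groups that have exactly $2M$ links of this type. These $2M$ links share one hub, with quota $M$.

The two trees of a variable use at most $m:=(h-1)q+6$ hubs, and $2m+1\le k$. For each variable separately, we number its hubs with distinct integers from $\{1,\dots,m\}$.

**Cells.** For each variable, we define a rooted tree of *cells*. There is a cell $\alpha_e$ for every non-root link $e$, and there is a top cell, which serves as $\alpha_e$ for both roots $e$. If a link $e$ has children $e_1,\dots,e_r$, then the parent of $\alpha_{e_i}$ is $\alpha_{e_{i+1}}$ for $i<r$, and it is $\alpha_e$ for $i=r$.

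A link is *placed* at the cell of its first child, or at its own cell if it has no child. Each non-root link $e$ also has an *anchor*, which has the hub $z(e)$ and is placed at the parent of $\alpha_e$. Let $U(\alpha)$ be the set of hubs of the anchors placed in the subtree of $\alpha$. A link is *exposed* at $\alpha$ if it is placed in this subtree and its hub is not in $U(\alpha)$.

**Lemma 10.** *If $e_i$ is a child of $e$, then exactly $e$ and $e_i$ are exposed at $\alpha_{e_i}$. At a top cell, exactly the two roots are exposed.*

*Proof.* Let $T$ consist of $e_1,\dots,e_i$ and their descendants. The subtree of $\alpha_{e_i}$ consists of the cells of the links in $T$. The links placed in it are those of $T\cup\{e\}$, and the anchors placed in it are those of $T\setminus\{e_i\}$. Siblings have different hubs, and so do links of different depths. This gives the first claim. The subtree of a top cell contains the anchors of all non-root links of the variable, which gives the second. ∎

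**Construction of the graph.** The hubs are vertices of $G$. The rest of $G$ is as follows.

- Each cell $\alpha$ is a clique on $2k$ vertices $u^\alpha_1,\dots,u^\alpha_k,v^\alpha_1,\dots,v^\alpha_k$.
- Put $t(\alpha)=k-1-|U(\alpha)|$, so that $t(\alpha)\ge m$. For each $i\le t(\alpha)$, join $u_i^\alpha$ to the vertex $v_i$ of the parent cell. If $\alpha$ is a top cell, join it to a new *backbone* vertex instead.
- A link $e$ placed at $\alpha$ becomes the edge between $z(e)$ and $v_i^\alpha$, where $i$ is the number of $z(e)$.
- An anchor placed at $\alpha$ becomes a vertex adjacent to its hub and to $v^\alpha_1,\dots,v^\alpha_{k-1}$.
- Each hub receives *pads*, so that its quota plus its number of anchors and pads equals $d$. A pad is a vertex adjacent to the hub and to $k-1$ new backbone vertices. Each hub has at least $M\ge k$ pads.
- The backbone vertices are ordered linearly, and two of them are joined if their positions differ by at most $k$. They induce a $k$-connected graph.

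Anchors and pads have degree exactly $k$. Every vertex other than a hub has degree at most $2k+4\le d$. The size of $G$ is polynomial in $k^h$ and the size of the formula.

**Correspondence between solutions.**

**Lemma 11.** *Every $k$-connected spanning subgraph of $G$ contains all edges at anchors and pads, and its links form a cover. Conversely, deleting from $G$ all links outside a cover leaves a $k$-connected graph.*

*Proof.* Edges at vertices of degree $k$ cannot be omitted. Consider the cliques and anchors in the subtree of a cell $\alpha$. If both links exposed at $\alpha$ are omitted, this vertex set has at most $t(\alpha)+|U(\alpha)|=k-1$ outside neighbors, which separate it from the pads. By Lemma 10, the links that are kept must form a cover.

Conversely, keep a cover and delete a set $C$ of at most $k-1$ vertices. The remaining backbone vertices lie in one component. Call a vertex *settled* if it belongs to this component or to $C$. Each hub is settled, since it has $k$ paths through pads to the backbone that meet only in the hub.

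We now treat the cells from the top down. For a cell $\alpha$, we exhibit $k$ disjoint paths from its clique to settled vertices.

- The edges leaving the clique at $u_1^\alpha,\dots,u^\alpha_{t(\alpha)}$ give $t(\alpha)$ paths.
- For each hub $z\in U(\alpha)$, with number $i$, start at $v_i^\alpha$. Descend through the vertices $u_i,v_i$ of successive cells to a cell that holds an anchor of $z$, and continue through this anchor to $z$. The required edges exist because $i\le m\le t(\alpha')$ for every cell $\alpha'$.
- The cover contains a link exposed at $\alpha$. Descend in the same way, using the number of its hub, and finish with this link.

These $k$ paths are disjoint, because distinct hubs have distinct numbers. One of them avoids $C$, so the whole clique is settled. Finally, each anchor and each pad has $k$ settled neighbors and is therefore settled. ∎

**Correctness.**

**Lemma 12.** *If the formula is satisfiable, then $\Delta^*\le d$. If every assignment leaves at least a $\gamma$ fraction of the clauses unsatisfied, then $\Delta^*>(1+\eta)d$.*

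*Proof.* Given a satisfying assignment, keep the links of even depth for false literals and the links of odd depth for true literals. This is a cover. A clause hub keeps $M$ links for each false literal, and hence at most $2M$ links. Every other hub keeps exactly half of its $2M$ links. All quotas are respected, so $\Delta^*\le d$ by Lemma 11.

Now suppose that $H$ is a $k$-connected spanning subgraph of maximum degree at most $(1+\eta)d$. By Lemma 11, its links form a cover, and each hub exceeds its quota by at most $6\eta M$.

A *branch* is a path in a literal's tree from the root to a link of depth $h-1$. There are $2NM$ branches. On a uniformly random branch, the link of any given depth is in $H$ with probability at most $1/2+3\eta$. Of two consecutive links, at least one is in $H$, so both are in $H$ with probability at most $6\eta$. Call a branch *irregular* if two of its consecutive links are in $H$. There are at most $12\eta(h-1)NM$ irregular branches.

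For each variable, choose a root that is in $H$ and make its literal false. Along a regular branch of a false literal, links are alternately present and absent. As $h-1$ is odd, the last link is absent, so all its children are present.

The hub of an unsatisfied clause keeps at most $(2+6\eta)M$ of its $3M$ links. Hence its literals have at least $(1-6\eta)M$ irregular branches in total. A branch is counted for at most five clauses. Since $6\eta<1/h$, the number of unsatisfied clauses is at most
$$\frac{60\eta(h-1)N}{1-6\eta}<60\eta hN=\gamma\cdot\frac{5N}{3}.$$
This proves the second claim. ∎

To finish the proof of Theorem 3, put $c=\gamma/144$ and let $h$ be the largest even integer not exceeding $\gamma/(72\varepsilon)$. For small $\varepsilon$, we have $h\ge4$, $c/\varepsilon\le h-2$, and $\eta\ge2\varepsilon$.

Let $k$ be the size of the original formula, which we may assume to be large in terms of $\varepsilon$. The reduction is then polynomial, with $n=k^{O(h)}$ and $d=\Theta(k^{h-1})$ for fixed $h$. Thus $k^{c/\varepsilon}\log n\le\varepsilon d$. On a satisfiable formula, the supposed algorithm returns maximum degree at most $(1+2\varepsilon)d\le(1+\eta)d$. By Lemma 12, it distinguishes the two cases of Theorem 9. For a fixed large $k$, the same argument applies with $k^{c/\varepsilon}\le\varepsilon d$. ∎

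## 5 Proof of Theorem 6

Fix $F$, $O$, $w$, and $p$ as in the theorem, and recall that $L=2kp$. We replace an arc $f\in F$ by parts of $O$ that enter its dependent set. For this to be affordable, the dependent set must be light. Call $f$ *cheap* if $w(X_f)<w(f)/L^2$, and *expensive* otherwise.

### 5.1 Cheap and Expensive Arcs

**Lemma 13.** *The expensive arcs have total weight at most $\beta\,w(V)$.*

*Proof.* Let $J=\lceil2\log_2(Ln)\rceil$. An expensive arc with $w(X_f)\le2^{-J}w(V)$ has weight at most $w(V)/n^2$. Such arcs contribute at most $w(V)$ in total.

Fix $0\le i<J$, put $\mu=2^{-i}w(V)$, and consider the expensive arcs with $\mu/2<w(X_f)\le\mu$. Repeatedly take the first remaining arc $g$, and remove as one group all remaining arcs whose dependent sets meet $X_g$. The chosen sets $X_g$ are disjoint, so there are at most $2^{i+1}$ groups.

By Lemma 5(b), the dependent sets in a group all contain the head of $g$. By Lemma 5(c), the group consists of at most $k$ arcs of weight at most $L^2\mu$ each, and of arcs with distinct tails in a single dependent set. Its weight is thus at most $(kL^2+1)\mu$. Each value of $i$ therefore contributes at most $2(kL^2+1)w(V)$. ∎

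**Lemma 14.** *For any vertex $v$ and any $a>0$, at most $k$ cheap arcs $f$ satisfy both $v\in X_f$ and $a\le w(f)\le aL^2$.*

*Proof.* Let $f$ be the last such arc. Then $w(X_f)<a$, so none of these arcs has its tail in $X_f$. Now apply Lemma 5(c). ∎

### 5.2 Cutting a Graph into Small Pieces

The next lemma combines the tree-partitions of Ding and Oporowski [4] with Baker's shifting argument [1]. Statements of this kind are known; see Dvořák and Sereni [5]. We include a short constructive proof.

**Lemma 15.** *Suppose we are given a graph with nonnegative vertex weights and maximum degree at most $\Delta\ge1$, and a tree decomposition with bags of size at most $\omega$. In polynomial time, we can delete vertices carrying at most a $1/p$ fraction of the weight so that each remaining component has at most $(4\omega^2\Delta^2)^p$ vertices.*

*Proof.* We may assume that the graph is connected. We partition its vertices recursively. A call receives a connected vertex set $C$ and a nonempty set $B\subseteq C$ with $|B|\le2\omega\Delta$. The first call receives all vertices and an arbitrary singleton.

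Restrict the decomposition to $C$ and root it. For each vertex of $B$, mark a node whose bag contains it. Then mark the lowest common ancestors of all pairs of marked nodes. At most $2|B|$ nodes are marked, and each component of unmarked nodes has at most two marked neighbors. Let $Z$ be the union of the marked bags. Then $B\subseteq Z$ and $|Z|\le\rho:=4\omega^2\Delta$.

We make $Z$ a part of the partition. A component $C'$ of $C\setminus Z$ occurs in only one component of unmarked nodes, so it has at most $2\omega$ neighbors in $Z$. The set $B'$ of its vertices adjacent to $Z$ is therefore nonempty and has size at most $2\omega\Delta$. We recurse on $(C',B')$.

In the recursion tree, each part has at most $\rho\Delta$ children. Every edge lies within a part or joins a part to its parent. Classify the parts by their depth modulo $p$, and delete the lightest class. Each remaining component lies in a subtree with at most $p-1$ levels, so it has at most $(\rho\Delta)^p$ vertices. ∎

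### 5.3 Finding the Exchange

**Patches.** For each cheap arc $f$, choose a fan of its head in $O$. On each of the $k$ paths, keep the part that starts at the last vertex outside $X_f$. Let $P(f)$ be the set of kept arcs, and let $N(f)$ consist of the first kept arc of each path. The arcs of $N(f)$ have their heads in $X_f$. The other arcs of $P(f)$ have distinct tails in $X_f$, so
$$w(P(f)\setminus N(f))\le w(f)/L^2. \tag{3}$$

**Lemma 16.** *If a cheap arc $f$ covers a tight biset $\hat X$, then $\varphi_{P(f)}(\hat X)\ge k$.*

*Proof.* We have $X\subseteq X_f$, so each kept path starts outside $X$ and ends in $X$. Consider its last vertex outside $X$. Either this vertex is in $\Gamma(\hat X)$, or the next arc covers $\hat X$. Since $s\notin\Gamma(\hat X)$, different paths give different vertices or arcs. ∎

Let $F_1$ be the set of cheap arcs $f$ such that $w(e)\le Lw(f)$ for all $e\in N(f)$. To bound the weight of the other cheap arcs, fix $e\in O$ and consider those $f$ with $e\in N(f)$ and $w(f)<w(e)/L$. Their dependent sets contain the head of $e$. Applying Lemma 14 to successive weight intervals bounds their total weight by
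$$\frac{k\,w(e)}{L}\,(1+L^{-2}+L^{-4}+\cdots)\le \frac{w(e)}p .$$
Together with Lemma 13 and (2), this gives
$$w(F_1)\ge w(F)-\beta w(V)-w(O)/p\ge(1+10/p)\,w(O)+2w(V). \tag{4}$$

For $f\in F_1$, let $N^*(f)=\{e\in N(f):w(e)\ge w(f)/L\}$. By (3),
$$w(P(f)\setminus N^*(f))\le(k/L+1/L^2)\,w(f)\le w(f)/p. \tag{5}$$

**The sharing graph.** Let $\mathcal H$ be the graph on $F_1$ in which $f$ and $g$ are adjacent if $N^*(f)\cap N^*(g)\ne\emptyset$.

**Lemma 17.** *In polynomial time, we can find $F_2\subseteq F_1$ with $w(F_2)\ge(1-2/p)\,w(F_1)$ such that each component of $\mathcal H[F_2]$ has at most $\sigma$ vertices.*

*Proof.* If $e\in N^*(f)$, then the head of $e$ is in $X_f$ and $w(e)/L\le w(f)\le Lw(e)$. By Lemma 14, each $e$ belongs to at most $k$ sets $N^*(f)$. So $\mathcal H$ has maximum degree at most $k^2$. Moreover, adjacent arcs have intersecting dependent sets, and their weights differ by a factor of at most $L^2$.

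Define the *level* of $f$ as $\lfloor\log_{L^2}w(f)\rfloor$. The levels of adjacent arcs differ by at most one. Classify the arcs by their level modulo $p$, and delete the lightest class. Each remaining component $C$ of $\mathcal H$ meets fewer than $p$ levels.

Consider the intersection graph of the sets $X_f$ with $f\in C$. By Lemma 5(b), the dependent sets of all later neighbors of an arc $g$ contain the head of $g$. Hence $\preceq$ is a perfect elimination ordering, and this graph is chordal. It also follows that the dependent sets of any clique have a common vertex. By Lemma 14, a clique has at most $k$ arcs on each level, and thus at most $kp$ arcs in all.

A clique tree of this graph is therefore a tree decomposition of $\mathcal H[C]$ with bags of size at most $kp$. Apply Lemma 15 to each $C$, with $\omega=kp$ and $\Delta=k^2$. ∎

**Choosing a piece.** Call the components of $\mathcal H[F_2]$ *pieces*. For a piece $S$, put
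$$P(S)=\bigcup_{f\in S}P(f),\qquad \operatorname{gain}(S)=w(S)-(1+1/p)\,w(P(S)).$$
Sets $N^*(f)$ from different pieces are disjoint subsets of $O$. By (5), $\sum_S w(P(S))\le w(O)+w(F_2)/p$. Hence
$$\begin{aligned}
\sum_S\operatorname{gain}(S)&\ge(1-2/p)\,w(F_2)-(1+1/p)\,w(O)\\
&\ge(1-4/p)\,w(F_1)-(1+1/p)\,w(O)\\
&\ge w(V).
\end{aligned}$$
The last step uses (4), together with $(1-4/p)(1+10/p)\ge1+1/p$ and $1-4/p\ge1/2$, which hold for $p\ge8$. Since $\sum_S|S|\le n^2$, we can choose a piece $S$ with
$$\operatorname{gain}(S)/|S|\ge w(V)/n^2. \tag{6}$$

**Restoring feasibility.** Let $F''=(F\setminus S)\cup P(S)$. This set need not be feasible. We claim, however, that the point
$$x=\chi^F+\frac{1}{|S|}\,(\chi^{F''}-\chi^F)$$
lies in $\mathcal P$, where $\chi$ denotes an incidence vector. Consider a biset $\hat X$.

- Suppose that $\hat X$ is tight. If an arc of $S$ covers it, then $\varphi_{F''}(\hat X)\ge k$ by Lemma 16. Otherwise $F''$ keeps all of $\delta_F(\hat X)$. In both cases $F$ and $F''$ satisfy the constraint of $\hat X$, and so does $x$.
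- Suppose that $\hat X$ is not tight. Then $\varphi_F(\hat X)\ge k+1$ and $\varphi_{F''}(\hat X)\ge\varphi_F(\hat X)-|S|$, so again $x$ satisfies the constraint.

Give each arc $e\in F$ the cost $w(e)$, and each other arc the cost $(1+1/p)w(e)$. The cost of $F''$ is at most $w(F)-\operatorname{gain}(S)$. By (6), the cost of $x$ is at most $w(F)-w(V)/n^2$.

By Theorem 4, $x$ is a convex combination of incidence vectors of feasible sets $F'$, each of which satisfies
$$F\setminus S\subseteq F'\subseteq F\cup P(S).$$
A cheapest feasible set in this range can be computed by Theorem 4: delete the arcs outside $F\cup P(S)$, give the arcs of $F\setminus S$ cost zero, and include them in the result. Its original cost is at most that of $x$, which gives (ii). Property (i) holds because $|S|\le\sigma$ and each vertex is the tail of at most $k$ arcs of each $P(f)$. This proves Theorem 6. ∎

## 6 Concluding Remarks

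We have shown that degree bounds for $k$-connected spanning subgraphs can be met within any factor $1+\varepsilon$, up to an additive term polynomial in $k$ and $\log n$. Unless $\mathrm P=\mathrm{NP}$, the least exponent $a$ for which an additive term $O(k^a\log n)$ is achievable is $\Theta(1/\varepsilon)$.

Theorem 3 does not show that the factor $\log n$ is necessary, and we leave open whether it can be removed from (1). It enters our proof twice, in Lemmas 8 and 13. It also remains open whether (1) can be combined with an approximation of the edge cost whose ratio depends only on $\varepsilon$.
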